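\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{A direct proof of the non-local to local limit\\
for stochastic conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
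Geiss and Gess proved that viscous nonlocal stochastic conservation laws
converge to their local counterpart as the interaction range tends to zero.
We give a short proof of their theorem. The difference of the two solutions
solves a linear SPDE that is coercive uniformly in the interaction range, and
one energy estimate for this equation gives the convergence. No cutoff
equations, higher-order bounds or compactness arguments are needed. The proof
requires one derivative less of the initial datum and of the coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

On the flat torus $\T^d$, consider the stochastic conservation law
\begin{equation}\label{L}\tag{$L_0$}
\dd u=\Delta u\,\dd t-\sum_{\iota\ge1}\Div\big(u\,g_\iota(u,x)\big)
\circ\dd W^\iota,\qquad u(0)=u_0,
\end{equation}
and its nonlocal version, in which the velocity depends on an average of the
density over distances of order $\eps$:
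\begin{equation}\label{NL}\tag{$NL_\eps$}
\dd u^\eps=\Delta u^\eps\,\dd t-\sum_{\iota\ge1}
\Div\big(u^\eps g_\iota(u^\eps*\eta_\eps,x)\big)\circ\dd W^\iota,
\qquad u^\eps(0)=u_0.
\end{equation}
Equations like \eqref{NL} describe particle systems driven by a common noise.
Geiss and Gess \cite[Theorem 2.3]{GG} justified the passage from \eqref{NL}
to \eqref{L}. The purpose of this note is a simpler proof of their result,
which reads informally as follows.

\begin{theorem*}[Theorem \ref{thm:main} below]
Let $k=\lceil d/2+3/2\rceil$, let the $g_\iota$ be sufficiently regular and
divergence free, and let $\eta$ be even. Let $u_0\ge0$ take values in
$H^k(\T^d)$, and let $(\tilde\sigma_m)$ be a localizing sequence for the
maximal solution $u$ of \eqref{L}. Then, for all $m\in\N$ and $T>0$,
\[
\lim_{\eps\to0}\ \sup_{t\le\tilde\sigma_m\wedge T}
\|u^\eps(t)-u(t)\|_{H^k}=0\qquad\text{in probability.}
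\]
\end{theorem*}

The proof in \cite{GG} introduces tamed versions of both equations and bounds
the tamed nonlocal solutions uniformly in $H^{k+1}$ and in a fractional
Sobolev space in time. It then uses tightness, the Skorokhod representation,
a martingale identification of the limit and the Gy\"ongy--Krylov lemma, and
finally removes the taming.

Here we subtract the two equations instead. Let $J_\eps$ denote convolution
with $\eta_\eps$, and let $P_\iota=a_\iota+b_\iota J_\eps$ be the derivative
of the flux $v\mapsto v\,g_\iota(J_\eps v,x)$ at $u^\eps$. In It\^o form, the
noise coefficient of \eqref{NL} is $-P_\iota\cdot\nabla u^\eps$ and the whole
correction term is
$\frac12\sum_\iota\Div P_\iota(P_\iota\cdot\nabla u^\eps)$. Since $P_\iota$
is symmetric up to lower-order terms, the correction cancels the quadratic
variation to leading order. This cancellation holds for \emph{any} function
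in place of $u^\eps$, with $P_\iota$ held fixed, so it applies to
$u^\eps-u$. The remaining terms in the equation for $u^\eps-u$ contain
derivatives of $u$ only. They are controlled by
$\int\|\nabla u\|_{H^k}^2\,\dd t$, which is finite by the definition of a
solution. Finally, no a priori bound on $u^\eps$ is needed, because $u^\eps$
is bounded for as long as it stays close to $u$.

\medskip\noindent\textbf{Overview of the paper:}
Section \ref{sec:2} gives the setting and the main theorem. Section
\ref{sec:3} proves the linear estimate, and Section \ref{sec:5} deduces the
convergence from it. These two sections use only Sobolev's embedding and
It\^o calculus. Section \ref{sec:4} shows that the solutions named in the
theorem exist. It quotes a general local existence theorem from \cite{AV},
for each fixed $\eps$, and none of its estimates enters the limit $\eps\to0$.
No result of \cite{GG} is used.

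\subsection{Literature}

\noindent\textbf{Nonlocal to local limits:}
For deterministic viscous equations, the limit was obtained by Calderoni and
Pulvirenti \cite{CP} in the Burgers case and by Colombo, Crippa and Spinolo
\cite{CCS} for general fluxes, through direct estimates on the difference of
the solutions. Zumbrun \cite{Z} treated smooth inviscid solutions and even
kernels. In the stochastic problem the transport term has the same strength
as the viscosity, and \cite{GG} contains the only earlier proof known to us.
Counterexamples without viscosity are given in \cite{CCS} and \cite{GG}.

\medskip\noindent\textbf{Energy estimates for gradient noise:}
The cancellation between the It\^o correction and the quadratic variation is
classical for linear equations; see \cite{GGK} and the references there, and
\cite{TW} for pseudo-differential noise. For \eqref{NL}, the observation that
it survives up to a commutator when $\eta$ is even is due to Geiss and Gess
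\cite[Lemma 5.1]{GG}, who apply it to the tamed solution in $H^{k+1}$. Our
Lemma \ref{lem:coercive} is a version of their computation for a linear
operator with frozen coefficients. The commutator bound goes back to
Friedrichs \cite{F}.

\medskip\noindent\textbf{Quasilinear equations:}
Freezing coefficients is the standard approach to quasilinear equations
\cite{K,AV}, and the applicability of \cite{AV} to \eqref{L} and \eqref{NL}
is pointed out in \cite{GG}. Deducing convergence from stability and
consistency is the principle of Lax and Richtmyer \cite{LR}. The exponential
weight in Lemma \ref{lem:linear} is familiar from uniqueness proofs for the
stochastic Navier--Stokes equations \cite{S}. Our contribution is to combine
these tools into a direct estimate for $u^\eps-u$ in $H^k$.

\section{Setting and main result on convergence}\label{sec:2}

We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\PP)$
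satisfying the usual conditions. For scalar or vector-valued functions in
$H^j=H^j(\T^d)$ we write
$\langle\psi,\chi\rangle_j=\sum_{|\alpha|\le j}
\int\partial^\alpha\psi\cdot\partial^\alpha\chi\,\dd x$ and
$\|\psi\|_j^2=\langle\psi,\psi\rangle_j$. The energy of a path $w$ is
\[
\En_t(w):=\|w(t)\|_k^2+\int_0^t\|\nabla w(s)\|_k^2\,\dd s .
\]
Constants $C$ may depend on $d$, $\eta$, $(g_\iota)$ and on their subscripts.
They do not depend on $\eps$ unless it appears as a subscript.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item (Order) $k=\lceil d/2+3/2\rceil$. In particular, $k-1>d/2$.
\item (Kernel) $\eta\in C_c^\infty(\R^d)$ is non-negative and even, with
$\int\eta=1$, and $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ for $\eps\in(0,1)$.
\item (Noise) $(W^\iota)_{\iota\ge1}$ are independent standard
$(\F_t)$-Brownian motions.
\item (Coefficients) $g_\iota\in C^{k+2}(\R\times\T^d;\R^d)$ satisfies
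$\Div_xg_\iota=0$, and
$\sum_\iota\|g_\iota\|^2_{C^{k+2}([-K,K]\times\T^d)}<\infty$ for all $K>0$.
\end{enumerate}
\end{assumption}

We suppress the argument $x$ of $g_\iota$ and denote derivatives in the first
argument by primes. Set $J_\eps v=v*\eta_\eps$ for $\eps\in(0,1)$ and
$J_0=I$. These operators commute with derivatives, are self-adjoint on $L^2$
and are contractions on every $H^j$. Moreover, $J_\eps v\to v$ in $H^j$ as
$\eps\to0$ for each $v\in H^j$.

Given vector fields $a,b\in H^k$, the operator $P=a+bJ_\eps$ acts on scalar
functions $z$ and on vector fields $Z$ by
\[
Pz:=az+bJ_\eps z,\qquad P\cdot Z:=a\cdot Z+b\cdot J_\eps Z .
\]
We regard the pair $(a,b)$ as part of $P$ and put $|P|:=\|a\|_k+\|b\|_k$. For
a family $P=(P_\iota)$ of such operators we define the linear map
\[
F_P(w):=\nabla w+\frac12\sum_\iota P_\iota(P_\iota\cdot\nabla w).
\]
The family relevant to \eqref{NL} and \eqref{L} is
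\[
P^\eps_\iota(v):=g_\iota(J_\eps v)+v\,g_\iota'(J_\eps v)\,J_\eps,
\qquad \eps\in[0,1).
\]
It is the derivative of $v\mapsto v\,g_\iota(J_\eps v)$. Since
$\Div_xg_\iota=0$, the chain rule gives
$\Div(v\,g_\iota(J_\eps v))=P^\eps_\iota(v)\cdot\nabla v$. Hence the It\^o
form of \eqref{NL} (for $\eps>0$) and of \eqref{L} (for $\eps=0$) is
\begin{equation}\label{eq:Ito}
\dd v=\Div F_{P^\eps(v)}(v)\,\dd t
-\sum_\iota P_\iota^\eps(v)\cdot\nabla v\,\dd W^\iota,\qquad v(0)=u_0 .
\end{equation}
We read it in the Gelfand triple $H^{k+1}\subset H^k\subset H^{k-1}$, where
$\Div F$ acts on $\varphi\in H^{k+1}$ as $-\langle F,\nabla\varphi\rangle_k$.
These are exactly the equations of \cite[Definition 2.2]{GG}, and we use the
same notion of solution.

\begin{defi}\label{def:sol}
A \emph{local solution} $(v,\sigma)$ of \eqref{eq:Ito} is an adapted
continuous $H^k$-valued process on $[0,\sigma)\cup\{0\}$ that admits a
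\emph{localizing sequence}. This means finite stopping times
$\sigma_n\uparrow\sigma$, with $\sigma_n<\sigma$ on $\{\sigma>0\}$, such that
$\E\int_0^{\sigma_n\wedge T}\|v\|_{k+1}^2\,\dd t<\infty$ for all $T>0$ and
\eqref{eq:Ito} holds on $[0,\sigma_n]$. It is the \emph{unique maximal
solution} if it extends every local solution, and it is \emph{global} if
$\sigma=\infty$ almost surely.
\end{defi}

The solutions in the following theorem exist by Lemmas \ref{lem:local} and
\ref{lem:global}.

\begin{theorem}[Main theorem]\label{thm:main}
Let Assumption \ref{ass} hold, let $T>0$, and let $u_0\ge0$ be an
$\F_0$-measurable $H^k$-valued random variable. Let $(u,\sigma)$ be the
unique maximal solution of \eqref{L}, with any localizing sequence
$(\tilde\sigma_m)$, and let $u^\eps$ be the unique global solution of
\eqref{NL}. Then, for every $m\in\N$,
\[
\lim_{\eps\to0}\ \sup_{t\in[0,\tilde\sigma_m\wedge T]}\En_t(u^\eps-u)=0
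\qquad\text{in probability.}
\]
In particular,
$\sup_{t\in[0,\tilde\sigma_m\wedge T]}\|u^\eps(t)-u(t)\|_{H^k}\to0$ in
probability.
\end{theorem}

This contains \cite[Theorem 2.3]{GG}, where $u_0\in L^2(\Omega;H^{k+1})$ is
assumed and Assumption \ref{ass} is imposed with $C^{k+3}$ in place of
$C^{k+2}$.

\section{Estimates uniform in \texorpdfstring{$\eps$}{epsilon}}\label{sec:3}

Assumption \ref{ass} is in force from now on.

\subsection{Bounds on the coefficients}

We recall three standard inequalities, with their derivation. Let
$j\in\{k-1,k\}$. Since $j>d/2$, Sobolev's embedding gives
$H^{j-i}\subset L^{2j/i}$ for $0\le i\le j$. By H\"older's inequality,
\[
\|\partial^{\beta_1}\psi_1\cdots\partial^{\beta_n}\psi_n\|_0
\le C_n\|\psi_1\|_j\cdots\|\psi_n\|_j
\qquad\text{if }|\beta_1|+\dots+|\beta_n|\le j .
\]
The Leibniz and chain rules then yield
\begin{align}
\|\psi\chi\|_j&\le C\|\psi\|_j\|\chi\|_j
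&&\text{for }j\in\{k-1,k\},\label{eq:alg}\\
\|\partial^\alpha(\psi\chi)-\psi\,\partial^\alpha\chi\|_0
&\le C\|\psi\|_k\|\chi\|_{k-1}
&&\text{for }|\alpha|\le k,\label{eq:comm}\\
\|G(p(\cdot),\cdot)\|_k&\le C_R\|G\|_{C^k([-CR,CR]\times\T^d)}
&&\text{for }\|p\|_k\le R.\label{eq:comp}
\end{align}
For \eqref{eq:comm}, note that every term contains a derivative of $\psi$,
and apply the product bound with $j=k-1$ to $\nabla\psi$ and $\chi$. By
\eqref{eq:alg}, every operator $P=a+bJ_\eps$ satisfies
\begin{equation}\label{eq:Pbound}
\|Pz\|_j\le C|P|\,\|z\|_j,\qquad \|P\cdot Z\|_j\le C|P|\,\|Z\|_j,
\qquad j\in\{k-1,k\}.
\end{equation}

\begin{lemma}\label{lem:coeff}
For every $R>0$ there is $(\lambda_\iota)\in\ell^2$ with the following
property. Let $\|v\|_k,\|\bar v\|_k\le R$, let $\eps,\bar\eps\in[0,1)$, and
put $D=J_\eps-J_{\bar\eps}$. Then $|P_\iota^\eps(v)|\le\lambda_\iota$ and
\[
\big\|\big(P_\iota^\eps(v)-P_\iota^{\bar\eps}(\bar v)\big)z\big\|_k
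\le\lambda_\iota\Big(\big(\|v-\bar v\|_k+\|D\bar v\|_k\big)\|z\|_k
+\|Dz\|_k\Big),\qquad z\in H^k .
\]
The same bound holds for the action on vector fields.
\end{lemma}

\begin{proof}
Write $P_\iota^\eps(v)=a+bJ_\eps$ and
$P_\iota^{\bar\eps}(\bar v)=\bar a+\bar bJ_{\bar\eps}$, and put
$\gamma_\iota=\|g_\iota\|_{C^{k+2}([-CR,CR]\times\T^d)}$. The functions
$p=J_\eps v$ and $\bar p=J_{\bar\eps}\bar v$ have $H^k$ norm at most $R$, and
$\|p-\bar p\|_k\le\|v-\bar v\|_k+\|D\bar v\|_k$. By \eqref{eq:alg} and
\eqref{eq:comp}, the fields $a,b,\bar a,\bar b$ have $H^k$ norm at most
$C_R\gamma_\iota$. For $G\in\{g_\iota,g_\iota'\}$ we have
$G(p)-G(\bar p)=(p-\bar p)\int_0^1G'(\bar p+s(p-\bar p))\,\dd s$, so the same
two inequalities give
\[
\|a-\bar a\|_k+\|b-\bar b\|_k
\le C_R\gamma_\iota\big(\|v-\bar v\|_k+\|D\bar v\|_k\big).
\]
The difference of the two operators is
$(a-\bar a)+(b-\bar b)J_\eps+\bar bD$. The claim follows from
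\eqref{eq:alg}, with $\lambda_\iota=C_R\gamma_\iota$.
\end{proof}

\subsection{The linear SPDE}

The next lemma is the key step.

\begin{lemma}\label{lem:coercive}
Let $\eps\in[0,1)$, and let $P_\iota=a_\iota+b_\iota J_\eps$ satisfy
$\sum_\iota|P_\iota|^2\le K$. Then, for all $w\in H^{k+1}$, all vector fields
$f\in H^k$ and all $h_\iota\in H^k$,
\begin{equation}\label{eq:coercive}
-2\langle F_P(w)+f,\nabla w\rangle_k
+\sum_\iota\|P_\iota\cdot\nabla w+h_\iota\|_k^2
\le-\|\nabla w\|_k^2
+C_K\Big(\|w\|_k^2+\|f\|_k^2+\sum_\iota\|h_\iota\|_k^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Consider first a single operator $P=a+bJ_\eps$ and put $z=P\cdot\nabla w$. We
claim that
\begin{equation}\label{eq:cancel}
\big|\,\|z\|_k^2-\langle Pz,\nabla w\rangle_k\big|
\le C|P|^2\|w\|_k\|\nabla w\|_k .
\end{equation}
By \eqref{eq:Pbound}, $\|z\|_k\le C|P|\|\nabla w\|_k$ and
$\|z\|_{k-1}\le C|P|\|w\|_k$. Fix $|\alpha|\le k$, and let
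$\zeta=\partial^\alpha z$ and $\psi=\partial^\alpha w$. Since $J_\eps$
commutes with $\partial^\alpha$, \eqref{eq:comm} gives
\[
\|\zeta-P\cdot\nabla\psi\|_0\le C|P|\|w\|_k,\qquad
\|\partial^\alpha(Pz)-P\zeta\|_0\le C|P|\|z\|_{k-1}\le C|P|^2\|w\|_k .
\]
Thus, up to an error bounded by the right-hand side of \eqref{eq:cancel}, the
contribution of $\alpha$ to $\|z\|_k^2-\langle Pz,\nabla w\rangle_k$ is
\[
\langle\zeta,P\cdot\nabla\psi\rangle_0-\langle P\zeta,\nabla\psi\rangle_0
=\big\langle\zeta,\ b\cdot J_\eps\nabla\psi-J_\eps(b\cdot\nabla\psi)
\big\rangle_0 .
\]
Here the terms containing $a$ have cancelled, and we have used that $J_\eps$
is self-adjoint. The commutator on the right vanishes for $\eps=0$. For
$\eps>0$, integration by parts shows that its value at $x$ is
\[
\int_{\R^d}\nabla\eta_\eps(y)\cdot\big(b(x)-b(x-y)\big)\psi(x-y)\,\dd y
+J_\eps(\psi\Div b)(x).
\]
Since $\int|y||\nabla\eta_\eps(y)|\,\dd y$ does not depend on $\eps$, its
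$L^2$ norm is at most
$C\|\nabla b\|_{L^\infty}\|\psi\|_0\le C|P|\|w\|_k$. Together with
$\|\zeta\|_0\le C|P|\|\nabla w\|_k$, this proves \eqref{eq:cancel}.

Now put $z_\iota=P_\iota\cdot\nabla w$. The left-hand side of
\eqref{eq:coercive} equals
\[
-2\|\nabla w\|_k^2
+\sum_\iota\big(\|z_\iota\|_k^2-\langle P_\iota z_\iota,\nabla w\rangle_k\big)
-2\langle f,\nabla w\rangle_k+2\sum_\iota\langle z_\iota,h_\iota\rangle_k
+\sum_\iota\|h_\iota\|_k^2 .
\]
By \eqref{eq:cancel} and \eqref{eq:Pbound}, the three middle terms are at
most
$C_K\|\nabla w\|_k\big(\|w\|_k+\|f\|_k+(\sum_\iota\|h_\iota\|_k^2)^{1/2}\big)$.
Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\eps\in[0,1)$ and let $\tau$ be a stopping time. Let $w$ be an adapted
process with paths in $C([0,\tau];H^k)\cap L^2(0,\tau;H^{k+1})$ that solves
\begin{equation}\label{eq:linear}
\dd w=\Div\big(F_P(w)+f\big)\,\dd t
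-\sum_\iota\big(P_\iota\cdot\nabla w+h_\iota\big)\,\dd W^\iota
\quad\text{on }[0,\tau],
\end{equation}
where $P_\iota=a_\iota+b_\iota J_\eps$ and $a_\iota,b_\iota,f,h_\iota$ are
progressively measurable. Suppose that there are a constant $K$ and
progressively measurable processes $\ell,r\ge0$ such that, almost surely and
for almost every $t<\tau$,
\[
\sum_\iota|P_\iota|^2\le K,\qquad
\|f\|_k^2+\sum_\iota\|h_\iota\|_k^2\le\ell\,\|w\|_k^2+r,\qquad
\int_0^\tau(1+\ell)\,\dd s\le K .
\]
Then
\[
\E\,\En_\tau(w)\le C_K\,\E\Big[\|w(0)\|_k^2+\int_0^\tau r\,\dd t\Big].
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. By It\^o's formula,
$\|w\|_k^2$ is a semimartingale on $[0,\tau]$ whose drift is the left-hand
side of \eqref{eq:coercive}. (Apply the scalar formula to each Fourier mode
and sum, using the regularity of the paths.) With the constant $C_K$ of Lemma
\ref{lem:coercive}, put $\Lambda_t=C_K\int_0^t(1+\ell)\,\dd s$. Then, for
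$t\le\tau$,
\[
e^{-\Lambda_t}\|w(t)\|_k^2+\int_0^te^{-\Lambda_s}\|\nabla w\|_k^2\,\dd s
\le\|w(0)\|_k^2+C_K\int_0^tr\,\dd s+M_t,
\]
where $M$ is a continuous local martingale with $M_0=0$. Localize $M$, take
expectations and apply Fatou's lemma. Since $\Lambda_\tau\le KC_K$, the claim
follows.
\end{proof}

\section{Well-posedness of the local and nonlocal SPDEs}\label{sec:4}

In this section $\eps$ is fixed. We show that the solutions in Theorem
\ref{thm:main} exist. The reader who takes this for granted may go directly
to Section \ref{sec:5}.

\subsection{Maximal solutions}

We use the following special case of a theorem of Agresti and Veraar.

\begin{theorem}[{\cite[Theorem 3.3]{AV}}]\label{thm:AV}
Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces.
Let $A_0\colon H\to\mathcal L(V,V^*)$ and
$B_0\colon H\to\mathcal L(V,\mathcal L_2(\ell^2,H))$ be Lipschitz on bounded
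sets. Suppose that for every $R$ there are $c_R,C_R>0$ such that
\[
2\langle A_0(v)w,w\rangle-\|B_0(v)w\|^2_{\mathcal L_2(\ell^2,H)}
\ge c_R\|w\|_V^2-C_R\|w\|_H^2,\qquad w\in V,\ \|v\|_H\le R.
\]
Then, for every $\F_0$-measurable $H$-valued initial datum, the equation
$\dd v+A_0(v)v\,\dd t=B_0(v)v\,\dd W$ has a solution $(v,\sigma)$ with paths
in $C([0,\sigma);H)\cap L^2_{\rm loc}([0,\sigma);V)$ that extends every other
such solution. Almost surely on $\{\sigma<\infty\}$,
$\sup_{t<\sigma}\|v(t)\|_H^2+\int_0^\sigma\|v\|_V^2\,\dd t=\infty$.
\end{theorem}

\begin{lemma}\label{lem:local}
For every $\eps\in[0,1)$ and every $\F_0$-measurable $H^k$-valued $u_0$,
equation \eqref{eq:Ito} has a unique maximal solution $(v,\sigma)$. With
$\inf\emptyset=\infty$, a localizing sequence is given by
\[
\tau_n:=n\wedge\inf\{t<\sigma:\En_t(v)\ge n\}.
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:AV} with $H=H^k$, $V=H^{k+1}$,
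$A_0(v)w=-\Div F_{P^\eps(v)}(w)$ and
$B_0(v)w=(-P_\iota^\eps(v)\cdot\nabla w)_\iota$. The Lipschitz property
follows from \eqref{eq:Pbound} and Lemma \ref{lem:coeff} with
$\bar\eps=\eps$. Coercivity is Lemma \ref{lem:coercive} with $f=0$ and
$h_\iota=0$. The energy $\En_t(v)$ is continuous on $[0,\sigma)$, and it is
unbounded there if $\sigma<\infty$. Hence $\tau_n<\sigma$,
$\tau_n\uparrow\sigma$, and $\int_0^{\tau_n}\|v\|_{k+1}^2\,\dd t$ is bounded
by a constant depending on $n$, as Definition \ref{def:sol} requires.
\end{proof}

\subsection{Nonlocal SPDE: Global existence}

As in \cite[Lemma 4.7]{GG}, global existence rests on positivity and
conservation of mass.

\begin{lemma}\label{lem:global}
If $\eps\in(0,1)$ and $u_0\ge0$, the solution $(v,\sigma)$ of Lemma
\ref{lem:local} is global.
\end{lemma}

\begin{proof}
Put $a_\iota=g_\iota(J_\eps v)$, $\mu_\iota=\Div a_\iota$,
$z_\iota=\Div(va_\iota)=a_\iota\cdot\nabla v+\mu_\iota v$ and
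$c=\frac12\sum_\iota g_\iota'(J_\eps v)J_\eps z_\iota$. Then \eqref{eq:Ito}
reads
\begin{equation}\label{eq:frozen}
\dd v=\Div\Big(\nabla v+\frac12\sum_\iota a_\iota z_\iota+cv\Big)\dd t
-\sum_\iota z_\iota\,\dd W^\iota .
\end{equation}
The operator $J_\eps$ maps $L^1$ boundedly into $C^{k+1}$. Applying this to
$v$ and to $va_\iota$, we get
\begin{equation}\label{eq:smooth}
\sum_\iota\|a_\iota\|_{C^{k+1}}^2+\|c\|_{C^k}\le C_{\eps,N}
\qquad\text{whenever }\|v\|_{L^1}\le N .
\end{equation}

\emph{Positivity.} Let $\phi(s)=\min(s,0)^4$ and
$\Phi(v)=\int\phi(v)\,\dd x$. Since $H^{k-1}\subset L^\infty$, the functional
$\Phi$ is $C^2$ on $H^{k-1}$, with second derivative Lipschitz on bounded
sets. We may therefore apply It\^o's formula in this Hilbert space up to time
$\tau_n$. Using $s\phi''=3\phi'$ and $s^2\phi''=12\phi$, we find that the
drift of $\Phi(v)$ is
\[
\int\phi''(v)\Big(-|\nabla v|^2-v\,c\cdot\nabla v
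+\frac12\sum_\iota\mu_\iota v\,z_\iota\Big)\dd x
\le\int\phi(v)\Big(3\Div\Big(c-\frac12\sum_\iota\mu_\iota a_\iota\Big)
+6\sum_\iota\mu_\iota^2\Big)\dd x .
\]
For $t<\tau_n$ we have $\|v\|_k^2\le n$. So the stochastic integral is a
martingale, and by \eqref{eq:smooth} the drift is at most
$C_{\eps,n}\Phi(v)$. As $\Phi(u_0)=0$, Gronwall's lemma gives
$\E\,\Phi(v(t\wedge\tau_n))=0$. Hence $v\ge0$ on $[0,\sigma)$. The equation
is in divergence form, so $\|v(t)\|_{L^1}=\int u_0\,\dd x$ for $t<\sigma$.

\emph{No blow-up.} Equation \eqref{eq:frozen} has the form \eqref{eq:linear}
with
\[
P_\iota=a_\iota,\qquad h_\iota=\mu_\iota v,\qquad
f=\Big(c+\frac12\sum_\iota\mu_\iota a_\iota\Big)v .
\]
On $\Omega_N=\{\|u_0\|_{L^1}+\|u_0\|_k\le N\}\in\F_0$, the bound
\eqref{eq:smooth} holds for all $t<\sigma$. Thus Lemma \ref{lem:linear}
applies to $\one_{\Omega_N}v$ and $\tau=\one_{\Omega_N}(\tau_n\wedge T)$,
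with $r=0$ and with constants $\ell,K$ independent of $n$. For $n>T$ we have
$\En_{\tau_n\wedge T}(v)\ge n$ on $\{\sigma\le T\}$, and therefore
\[
n\,\PP\big[\Omega_N\cap\{\sigma\le T\}\big]
\le\E\big[\one_{\Omega_N}\En_{\tau_n\wedge T}(v)\big]\le C_{\eps,N,T}.
\]
Let $n\to\infty$, and then $N,T\to\infty$.
\end{proof}

\section{Convergence of the nonlocal SPDEs to the local SPDE}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\theta=\tilde\sigma_m\wedge T$ and $w=u^\eps-u$. Fix $R\ge1$ and
$\delta\in(0,1)$, and define
\[
\theta_R:=\theta\wedge\inf\{t\le\theta:\En_t(u)\ge R^2\},\qquad
\tau:=\theta_R\wedge\inf\{t\le\theta:\En_t(w)\ge\delta\}.
\]
The time $\theta_R$ does not depend on $\eps$. By Definition \ref{def:sol},
$\En_t(u)$ is finite and continuous on $[0,\theta]$, so
$\PP[\theta_R<\theta]\to0$ as $R\to\infty$. Moreover,
\begin{equation}\label{eq:stopped}
\int_0^{\theta_R}\|\nabla u\|_k^2\,\dd t\le R^2,\qquad
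\|u(t)\|_k\le R\ \text{ for }t<\theta_R,\qquad
\|u^\eps(t)\|_k\le R+1\ \text{ for }t<\tau .
\end{equation}

\medskip\noindent\textbf{I. The equation for the difference.}
Let $P_\iota=P_\iota^\eps(u^\eps)$, $Q_\iota=P_\iota^0(u)$ and
$z_\iota=Q_\iota\cdot\nabla u$. Subtract the two instances of \eqref{eq:Ito}.
Since $F_P$ is linear, $w$ solves \eqref{eq:linear} with $w(0)=0$ and
\[
h_\iota=(P_\iota-Q_\iota)\cdot\nabla u,\qquad
f=F_P(u)-F_Q(u)
=\frac12\sum_\iota\big(P_\iota h_\iota+(P_\iota-Q_\iota)z_\iota\big).
\]
Let $t<\tau$, and write $D_\eps=J_\eps-I$ and
$\rho=\|w\|_k+\|D_\eps u\|_k$. Lemma \ref{lem:coeff}, with radius $R+1$ and
$\bar\eps=0$, gives $|P_\iota|,|Q_\iota|\le\lambda_\iota$ and
\[
\|h_\iota\|_k
\le\lambda_\iota\big(\rho\|\nabla u\|_k+\|D_\eps\nabla u\|_k\big),\qquad
\|(P_\iota-Q_\iota)z_\iota\|_k
\le\lambda_\iota\big(\rho\|z_\iota\|_k+\|D_\eps z_\iota\|_k\big).
\]
By \eqref{eq:Pbound} we also have
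$\|P_\iota h_\iota\|_k\le C\lambda_\iota\|h_\iota\|_k$ and
$\|z_\iota\|_k\le C\lambda_\iota\|\nabla u\|_k$. The Cauchy--Schwarz
inequality in $\iota$ now yields
\begin{equation}\label{eq:forcing}
\|f\|_k^2+\sum_\iota\|h_\iota\|_k^2
\le C_R\|\nabla u\|_k^2\,\|w\|_k^2+C_R\,r_\eps,
\end{equation}
where
\[
r_\eps:=\|\nabla u\|_k^2\,\|D_\eps u\|_k^2+\|D_\eps\nabla u\|_k^2
+\sum_\iota\|D_\eps z_\iota\|_k^2 .
\]

\medskip\noindent\textbf{II. The error term vanishes.}
The process $r_\eps$ is built from $u$ alone and does not involve $u^\eps$.
For almost every $(t,\omega)$ with $t<\theta_R$, the functions $u$,
$\nabla u$ and $z_\iota$ belong to $H^k$, and
$\sum_\iota\|z_\iota\|_k^2\le C_R\|\nabla u\|_k^2$. On $H^k$, the operators
$D_\eps$ have norm at most $2$ and converge strongly to zero. Hence
$r_\eps\to0$ and $r_\eps\le C_R\|\nabla u\|_k^2$ at these points. By
\eqref{eq:stopped} and dominated convergence,
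\begin{equation}\label{eq:consistency}
\lim_{\eps\to0}\E\int_0^{\theta_R}r_\eps\,\dd t=0 .
\end{equation}

\medskip\noindent\textbf{III. Conclusion.}
By \eqref{eq:stopped} and \eqref{eq:forcing}, Lemma \ref{lem:linear} applies
with $\ell=C_R\|\nabla u\|_k^2$, $r=C_Rr_\eps$ and a constant $K$ that
depends on $R$ and $T$ but not on $\eps$. It gives
$\E\,\En_\tau(w)\le C_{R,T}\,\E\int_0^{\theta_R}r_\eps\,\dd t$. If
$\theta_R=\theta$ and $\sup_{t\le\theta}\En_t(w)\ge\delta$, then
$\En_\tau(w)=\delta$ by continuity. Markov's inequality therefore implies
\[
\PP\Big[\sup_{t\le\theta}\En_t(u^\eps-u)\ge\delta\Big]
\le\PP[\theta_R<\theta]
+\frac{C_{R,T}}{\delta}\,\E\int_0^{\theta_R}r_\eps\,\dd t .
\]
Let $\eps\to0$, using \eqref{eq:consistency}, and then let $R\to\infty$.
\end{proof}

\end{document}
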